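\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\SVD}{\mathrm{SVD}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Minimally singular functions]{Minimally singular functions and the singular vertical distance: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$ be a domain of finite measure. Perugini's characterization states that $u\in BV(\Omega)$ is \emph{minimally singular} exactly when the \emph{singular vertical distance} from some point vanishes almost everywhere. We give a short proof, based on translating segments. The statement needs one correction: with the original class of polygonal chains the condition is necessary but, as a planar example shows, not sufficient. We prove necessity as originally stated. We prove sufficiency after discarding an explicit negligible set of lines that depends only on $u$. No assumption on $u$ or $\Omega$ is added.
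\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Steiner symmetrisation does not increase perimeter, and one speaks of \emph{rigidity} when the perimeter is preserved only by translates of the symmetric set. Chleb\'ik, Cianchi and Fusco \cite{CCF} found sufficient conditions for rigidity. Cagnetti, Colombo, De Philippis and Maggi \cite{CCDM} described all equality cases through the barycenters of their sections. Their description led Perugini \cite{P} to define \emph{minimally singular} functions. His main result, \cite[Theorem 1.8]{P}, characterizes them by the vanishing of a path pseudometric. We know of no other proof of that result. The purpose of this note is to give a simpler one, and to correct the class of paths for which it is stated.

\subsection{Main definitions}
Throughout, $n\ge1$, the set $\Omega\subset\R^n$ is open and connected, $\mathcal L^n(\Omega)<\infty$, and $u\in BV(\Omega)$. We write $E^{(t)}$ for the set of points where $E$ has density $t$. For a measurable function $w$ we put
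\[
w^\wedge(x)=\sup\{t: x\in\{w>t\}^{(1)}\},\qquad w^\vee(x)=\inf\{t: x\in\{w>t\}^{(0)}\},
\]
and $S_w=\{w^\wedge<w^\vee\}$. The jump $[w]$ equals $w^\vee-w^\wedge$ on $S_w$ and $0$ elsewhere. We always identify $u$ with $u^\wedge$. The space $GBV(\Omega)$ consists of the functions $b$ all of whose truncations $b^M=\max\{-M,\min\{M,b\}\}$ lie in $BV_{\rm loc}(\Omega)$.

\begin{definition}[{\cite[Definition 1.7]{P}}]\label{def:ms}
The function $u$ is \emph{minimally singular} if every $b\in GBV(\Omega)$ with the following properties is a.e.\ equal to a constant:
\begin{itemize}
\item[i)] the approximate gradient of $b$ vanishes a.e.;
\item[ii)] $[b]\le[u]$ holds $\Hn$-a.e.\ in $\Omega$;
\item[iii)] for some Borel $f:\Omega\to[-1,1]$ and a.e.\ $M>0$, one has $D^c(b^M)=\chi_{\{|b|<M\}^{(1)}}\,f\,D^cu$.
\end{itemize}
\end{definition}

A family $\G$ of lines is \emph{full} if, for every unit vector $\nu$, it contains $y+\R\nu$ for $\Hn$-a.e.\ $y\in\nu^\perp$. Lines that miss $\Omega$ are regarded as members of every family. A \emph{$\G$-chain} is a polygonal curve $\gamma:I_\gamma\to\Omega$, parametrized by arc length on a compact interval, with finitely many edges, each lying on a line of $\G$. Its cost is
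\[
V(\gamma)=|D^s(u\circ\gamma)|(I_\gamma^\circ),
\]
with $V(\gamma)=\infty$ if $u\circ\gamma\notin BV(I_\gamma^\circ)$. The \emph{singular vertical distance} relative to $\G$ is
\[
\SVD_\G(x,x')=\inf\{V(\gamma):\ \gamma\text{ is an injective $\G$-chain from $x$ to $x'$}\}
\]
for $x\ne x'$, and $\SVD_\G(x,x)=0$.

The distance $\SVD_{u,\Omega}$ of \cite[Definition 4.1]{P} is $\SVD_{\G_0}$, where $\G_0$ is the full family of lines $\ell$ on which a given representative of $u$ belongs to $BV(\ell\cap\Omega)$. There it is evaluated on a set $\tilde\Omega_u\subset\Omega\setminus S_u$ of full measure. In this notation, \cite[Theorem 1.8]{P} asserts that $u$ is minimally singular if and only if $\SVD_{\G_0}(\bar x,\cdot)=0$ a.e.\ for some $\bar x\in\tilde\Omega_u$.

\subsection{Main results}
Let $\G_u$ be the family of \emph{regular} lines of Definition \ref{def:reg}. It is a full family, defined by Lebesgue-point conditions that involve $u$ alone.

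\begin{theorem}\label{thm:main}
Let $\G$ be a full family of lines.
\begin{itemize}
\item[a)] If $u$ is minimally singular, then for a.e.\ $\bar x\in\Omega$ we have $\SVD_\G(\bar x,x)=0$ for a.e.\ $x\in\Omega$.
\item[b)] If $\G\subset\G_u$, and some $\bar x\in\Omega\setminus S_u$ satisfies $\SVD_\G(\bar x,x)=0$ for a.e.\ $x\in\Omega$, then $u$ is minimally singular.
\end{itemize}
\end{theorem}

Taking $\G=\G_0$ in a) gives the necessity part of \cite[Theorem 1.8]{P} as stated. Taking $\G=\G_0\cap\G_u$ gives the whole equivalence, the only change being the removal of a null set of lines in each direction. Without such a change, sufficiency is false.

\begin{proposition}\label{prop:counter}
Let $\Omega=(-1,1)\times(0,1)$. There is a continuous $u\in BV(\Omega)$ that is not minimally singular, although $\SVD_{\G_0}(\bar x,x)=0$ for all $\bar x,x$ in a set of full measure.
\end{proposition}

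The gap in \cite{P} is in Step 1.2 of the proof of Theorem 1.8. The estimate (5.1) there is proved for almost every line, and is then applied to the particular lines that carry a minimizing sequence of chains.

\subsection{Final comments}
Our proof rests on Lemma \ref{lem:transl}, which replaces the conditions on $Db$ by one inequality for the differences $b(x+h)-b(x)$. We never need to show beforehand that two points can be joined by a chain. This removes the higher-dimensional slices and the construction in \cite[Proposition 3.4]{P}. We also avoid slicing $GBV$ functions, gluing Cantor densities over truncation levels, and introducing a second distance associated with $b$.

Two ideas are taken from \cite[Lemma 4.5]{P}: using the distance from a point as a test function, and deducing from directional bounds that two vector measures are parallel. Removing negligible families of curves before minimizing a length is familiar from the work of De Cecco and Palmieri \cite{DP}; see also \cite{AHPS}. The difference quotient method is classical, as is the passage from approximate continuity to measurability \cite[2.9.13]{F}. Our example uses an extension by averages in the spirit of Gagliardo \cite{Ga}.

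The reduction of rigidity to minimal singularity in \cite[Section 6]{P} does not involve the distance, and we do not revisit it. The distance criterion in \cite[Theorem 1.9]{P} should likewise be read with regular lines.

\subsection{Structure of the paper}
Section \ref{sec:fund} lists the textbook facts we use. Section \ref{sec:seg} studies $u$ along segments and defines regular lines. Section \ref{sec:svd} contains two lemmas on chains, one for each implication. Theorem \ref{thm:main} is proved in Section \ref{sec:char}, and Proposition \ref{prop:counter} in Section \ref{sec:ex}. No result of \cite{P} is used in the proofs.

\section{Fundamentals on functions of bounded variation}\label{sec:fund}

\subsection{Density points}
We say that a property holds \emph{for most $z$} if it holds on a measurable set that has density one at $0\in\R^n$. Finitely many such properties hold simultaneously for most $z$. A function $w$ is \emph{approximately continuous} at $x$ if, for each $\eps>0$, we have $|w(x+z)-w(x)|<\eps$ for most $z$. A finite measurable function is approximately continuous a.e. If $\alpha\in\{u^\wedge(p),u^\vee(p)\}$ is finite and $\eps>0$, the definitions of $u^\wedge$ and $u^\vee$ give that
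\begin{equation}\label{eq:cluster}
\{z:|u(p+z)-\alpha|<\eps\}\quad\text{does not have density zero at }0 .
\end{equation}

\subsection{Structure of the derivative}\label{sub:str}
The following facts are in \cite[Chapter 3]{AFP}. For $w\in BV_{\rm loc}(\Omega)$,
\[
Dw=\nabla w\,\mathcal L^n+D^sw,\qquad D^sw=D^jw+D^cw,\qquad D^jw=[w]\,\nu_w\,\Hn\llcorner S_w .
\]
Here $\nabla w$ is the approximate gradient, and $S_w$ is countably $\Hn$-rectifiable with unit normal $\nu_w$. The Cantor part $D^cw$ vanishes on sets that are $\sigma$-finite for $\Hn$. Approximate gradients of two functions agree a.e.\ where the functions agree. Normals to two rectifiable sets agree up to sign $\Hn$-a.e.\ on their intersection. The chain rule \cite[Theorem 3.99]{AFP} gives
\begin{equation}\label{eq:chain}
D^c(w^M)=\chi_{\{|w^\wedge|<M\}}\,D^cw .
\end{equation}
If $w_r$ is the mean of $w$ on a ball $B_r(q)\Subset\Omega$, the Poincar\'e inequality reads
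\begin{equation}\label{eq:poinc}
\int_{B_r(q)}|w-w_r|\,dx\le c(n)\,r\,|Dw|(B_r(q)).
\end{equation}

\subsection{One-dimensional restrictions}
Let $u_\ell$ be the restriction of $u$ to $\ell\cap\Omega$. We call $\ell$ a \emph{Vol'pert line} if $u_\ell\in BV(\ell\cap\Omega)$ and, at every $p\in\ell\cap\Omega$, the two one-sided limits of $u_\ell$ are $u^\wedge(p)$ and $u^\vee(p)$, in some order. On such a line both $|Du_\ell|$ and $|D^su_\ell|$ give mass $[u](p)$ to the point $p$.

\begin{proposition}[{\cite[Theorems 3.103, 3.107 and 3.108]{AFP}}]\label{prop:slice}
The Vol'pert lines form a full family. Let $\nu$ be a unit vector, let $\ell_y=y+\R\nu$ for $y\in\nu^\perp$, and let $B\subset\Omega$ be a Borel set. Then $|Du_{\ell_y}|(B\cap\ell_y)$ and $|D^su_{\ell_y}|(B\cap\ell_y)$ are measurable in $y$, and
\[
|\nu\cdot D^su|(B)=\int_{\nu^\perp}|D^su_{\ell_y}|(B\cap\ell_y)\,d\Hn(y).
\]
\end{proposition}

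\section{Restriction of BV functions to segments}\label{sec:seg}

For a nondegenerate closed segment $[x,x']\subset\Omega$ on a Vol'pert line $\ell$, set
\[
\sigma(x,x')=|D^su_\ell|([x,x']),\qquad \tau(x,x')=|Du_\ell|([x,x']).
\]
On other lines set $\sigma=\tau=\infty$, and put $\sigma(x,x)=0$. Both $\sigma(x,x')$ and $|u(x)-u(x')|$ are at most $\tau(x,x')$.

Fix $\nu$, and view $|D^su_{\ell_y}|$ as a finite measure $\mu_y$ on $\R$. For $s<t$,
\begin{equation}\label{eq:rat}
\sigma(y+s\nu,y+t\nu)=\inf_{J\supset[s,t]}\mu_y(J),
\end{equation}
where $J$ runs over the open intervals with rational endpoints. In particular, $(x,s)\mapsto\sigma(x,x+s\nu)$ is measurable.

\subsection{Translations}
For $h\neq0$ consider the open set $\Omega_h=\{x:[x,x+h]\subset\Omega\}$, and write $\varphi_h(p)=\int_0^1\varphi(p-th)\,dt$. Let $\varphi\ge0$ be a Borel function vanishing outside $\Omega_h$. On a Vol'pert line $\ell$ parallel to $h$, Fubini's theorem gives
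\[
\int_{\ell\cap\Omega_h}\varphi(x)\,\sigma(x,x+h)\,d\mathcal H^1(x)=|h|\int_{\ell\cap\Omega}\varphi_h\,d|D^su_\ell| .
\]
Integrating over these lines with Proposition \ref{prop:slice}, we get
\begin{equation}\label{eq:fub}
\int_{\Omega_h}\varphi(x)\,\sigma(x,x+h)\,dx=\int_\Omega\varphi_h\,d|h\cdot D^su| .
\end{equation}
In particular,
\begin{equation}\label{eq:L1}
\int_{\Omega_h}\sigma(x,x+h)\,dx\le|h|\,|D^su|(\Omega).
\end{equation}

We call $b$ \emph{dominated} if it is bounded, belongs to $BV(\Omega)$, and satisfies $Db=fD^su$ for some Borel $f:\Omega\to[-1,1]$.

\begin{lemma}\label{lem:transl}
A bounded measurable $b:\Omega\to\R$ is dominated if and only if, for every $h\ne0$,
\begin{equation}\label{eq:lip}
|b(x+h)-b(x)|\le\sigma(x,x+h)\qquad\text{for a.e. }x\in\Omega_h .
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi\in C^1_c(\Omega_h)$, then $\varphi_h\in C_c^1(\Omega)$ and $h\cdot\nabla\varphi_h=\varphi-\varphi(\cdot-h)$. Hence
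\begin{equation}\label{eq:parts}
\int_{\Omega_h}\varphi(x)\big(b(x+h)-b(x)\big)\,dx=-\int_\Omega b\;h\cdot\nabla\varphi_h\,dx .
\end{equation}
If $b$ is dominated, the right-hand side has absolute value at most $\int|\varphi|_h\,d|h\cdot D^su|$. By \eqref{eq:fub} this equals $\int|\varphi(x)|\,\sigma(x,x+h)\,dx$. Since $\varphi$ is arbitrary and $\sigma(\cdot,\cdot+h)$ is integrable, \eqref{eq:lip} follows.

Conversely, assume \eqref{eq:lip}. Fix $\varphi\in C_c^1(\Omega)$ and $\xi\ne0$, and use \eqref{eq:parts} and \eqref{eq:fub} with $h=s\xi$ for small $s>0$. Dividing by $s$ and letting $s\to0$, we find
\[
\Big|\int_\Omega b\;\xi\cdot\nabla\varphi\,dx\Big|\le\int_\Omega|\varphi|\,d|\xi\cdot D^su| .
\]
Thus $b\in BV(\Omega)$ and $|\xi\cdot Db|\le|\xi\cdot D^su|$ for all $\xi$. We may therefore write $Db=\beta|D^su|$ and $D^su=\theta|D^su|$ with $|\theta|=1$. At $|D^su|$-a.e.\ point, $|\xi\cdot\beta|\le|\xi\cdot\theta|$ holds for all rational $\xi$, hence for all $\xi$. Taking $\xi\perp\theta$ gives $\beta=f\theta$ with $f=\beta\cdot\theta$, and taking $\xi=\theta$ gives $|f|\le1$.
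\end{proof}

\subsection{A family of lines}
By the differentiation theorem for measures, the set
\[
R=\Big\{q\in\Omega:\ \limsup_{r\to0}r^{-n}|Du|(B_r(q))<\infty\Big\}
\]
has full measure in $\Omega$. Let $q\in R$, and let $w\in BV(\Omega)$ satisfy $|Dw|\le|Du|$. By \eqref{eq:poinc}, the mean oscillation of $w$ on $B_r(q)$ is $O(r)$. So $|w_r-w_{r/2}|=O(r)$, the means converge, and $q$ is a Lebesgue point of $w$. Therefore $R\cap S_u=\emptyset$, and
\begin{equation}\label{eq:R}
\text{$u$ and $b^\wedge$ are approximately continuous at each point of $R$, for all dominated $b$.}
\end{equation}

\begin{definition}\label{def:reg}
A Vol'pert line $\ell$ is \emph{regular} if $\mathcal H^1$-a.e.\ point of $\ell\cap\Omega$ lies in $R$ and if, for every nondegenerate segment $[x,x']\subset\ell\cap\Omega$ and every $\eps>0$, most $z$ satisfy
\begin{equation}\label{eq:reg}
\sigma(x+z,x'+z)<\sigma(x,x')+\eps,\qquad\tau(x+z,x'+z)<\tau(x,x')+\eps .
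\end{equation}
\end{definition}

\begin{lemma}
The family $\G_u$ of regular lines is full.
\end{lemma}

\begin{proof}
Fix $\nu$. The condition on $R$ holds on a.e.\ $\ell_y$ by Fubini's theorem. For a.e.\ $y\in\nu^\perp$, the countably many functions $y\mapsto\mu_y(J)$ in \eqref{eq:rat} are all approximately continuous at $y$. Take such a $y$ and a segment $[x,x']\subset\ell_y\cap\Omega$, and choose $J$ in \eqref{eq:rat} with $\mu_y(J)<\sigma(x,x')+\eps$. Let $z'$ be the projection of $z$ on $\nu^\perp$. Then, for most $z$,
\[
\sigma(x+z,x'+z)\le\mu_{y+z'}(J)<\sigma(x,x')+\eps .
\]
The same argument with $|Du_{\ell_y}|$ in place of $\mu_y$ applies to $\tau$.
\end{proof}

\section{Two lemmas on the singular vertical distance}\label{sec:svd}

The first lemma bounds the increment of a dominated function by the cost of a chain. The chain need not be injective, and its interior vertices may lie in $S_u$.

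\begin{lemma}\label{lem:chain}
Let $b=b^\wedge$ be dominated, and let $\gamma$ be a $\G_u$-chain with endpoints $x,x'\in R$. Then $|b(x)-b(x')|\le V(\gamma)$.
\end{lemma}

\begin{proof}
Let $\eps>0$.

\noindent\textbf{Step 1 (Edges).} Let $q,q'\in R$ lie on the same edge. By \eqref{eq:lip} and \eqref{eq:reg}, for most $z$,
\[
|b(q+z)-b(q'+z)|\le\sigma(q+z,q'+z)<\sigma(q,q')+\eps .
\]
Since $\eps$ is arbitrary, \eqref{eq:R} gives
\begin{equation}\label{eq:edge}
|b(q)-b(q')|\le\sigma(q,q').
\end{equation}

\noindent\textbf{Step 2 (Vertices).} Let $p$ be an interior vertex. Let $\alpha$ and $\alpha'$ be the limits of $u$ at $p$ along the incoming and the outgoing edge. Let $\ell$ be the line of the incoming edge, and let $\alpha^*$ be the limit of $u_\ell$ at $p$ from the other side. Take $q\in R$ on the incoming edge and $q^*\in R\cap\ell$ beyond $p$, both different from $p$. If they are close enough to $p$, then $\tau(q,q^*)<|\alpha-\alpha^*|+\eps$ and $|u(q^*)-\alpha^*|<\eps$. By \eqref{eq:reg} and \eqref{eq:R}, most $z$ satisfy $p+z\notin S_u$ and
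\[
\tau(q+z,q^*+z)<|\alpha-\alpha^*|+\eps,\qquad|u(q^*+z)-\alpha^*|<\eps,\qquad|b(q+z)-b(q)|<\eps .
\]
Using \eqref{eq:lip} and $\sigma\le\tau$, we obtain for most $z$
\begin{align*}
|b(p+z)-b(q)|&\le\tau(q+z,p+z)+\eps\\
&=\tau(q+z,q^*+z)-\tau(p+z,q^*+z)+\eps\\
&\le|\alpha-\alpha^*|-|u(p+z)-\alpha^*|+3\eps\\
&\le|u(p+z)-\alpha|+3\eps .
\end{align*}
In the same way, if $q'\in R\setminus\{p\}$ lies on the outgoing edge close enough to $p$, then $|b(p+z)-b(q')|\le|u(p+z)-\alpha'|+3\eps$ for most $z$. By \eqref{eq:cluster}, some $z$ satisfies both estimates together with $|u(p+z)-\alpha|<\eps$. Hence
\begin{equation}\label{eq:vertex}
|b(q)-b(q')|\le|\alpha-\alpha'|+8\eps .
\end{equation}

\noindent\textbf{Step 3.} Choose $q,q'$ in this way near each interior vertex, so close to it that the resulting pieces of $\gamma$ do not overlap in parameter. Add \eqref{eq:vertex} over these pieces and \eqref{eq:edge} over the remaining parts of the edges. The number $|\alpha-\alpha'|$ is the mass of $|D^s(u\circ\gamma)|$ at the vertex, and the endpoints $x,x'\notin S_u$ contribute nothing to $\sigma$. So $|b(x)-b(x')|\le V(\gamma)+8m\eps$, where $m$ is the number of interior vertices. Now let $\eps\to0$.
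\end{proof}

The second lemma says that the truncated distance from a point is itself dominated.

\begin{lemma}\label{lem:dist}
Let $\G$ be a full family of Vol'pert lines. For a.e.\ $\bar x\in\Omega$, the function $b=\min\{1,\SVD_\G(\bar x,\cdot)\}$ is dominated and is approximately continuous at $\bar x$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We claim that, for any $\bar x\in\Omega$,
\begin{equation}\label{eq:tri}
|b(x)-b(x')|\le\sigma(x,x')\quad\text{whenever $[x,x']\subset\Omega$ lies on a line $\ell\in\G$.}
\end{equation}
Let $\gamma$ be an injective $\G$-chain from $\bar x$ to $x$; a single point counts as a chain of cost $0$. Follow $\gamma$ until it first meets $[x,x']$, say at $p$, and then go straight to $x'$. The result $\gamma'$ is an injective $\G$-chain. The one-sided limits of $u\circ\gamma'$ at $p$ belong to $\{u^\wedge(p),u^\vee(p)\}$, so its jump there is at most $[u](p)=|D^su_\ell|(\{p\})$. Thus $V(\gamma')\le V(\gamma)+\sigma(x,x')$. Taking the infimum over $\gamma$, truncating, and exchanging $x$ and $x'$ proves \eqref{eq:tri}.

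\noindent\textbf{Step 2.} We find a set $A\subset\Omega$ of full measure, independent of $\bar x$, at whose points $b$ is approximately continuous. Let $N$ be a Borel null set containing every line that is parallel to a coordinate axis and does not belong to $\G$. For $x\in\Omega$ and $|h|<\operatorname{dist}(x,\partial\Omega)$, put $x^0=x$ and $x^i=x^{i-1}+h_ie_i$. Define the measurable function
\[
C(x,h)=\sum_{i=1}^n\sigma(x^{i-1},x^i)\quad\text{if }x^0,\dots,x^{n-1}\notin N,\qquad C(x,h)=\infty\quad\text{otherwise}.
\]
By \eqref{eq:tri}, $|b(x+h)-b(x)|\le C(x,h)$. If $K\subset\Omega$ is compact and $0<r<\operatorname{dist}(K,\partial\Omega)$, then \eqref{eq:L1} gives
\[
\int_K\int_{B_r}\frac{C(x,h)}{|h|^n}\,dh\,dx\le n\,|D^su|(\Omega)\int_{B_r}|h|^{1-n}\,dh<\infty .
\]
So the set $A$ of those $x$ for which $|h|^{-n}C(x,h)$ is integrable near $h=0$ has full measure. For $x\in A$ we get $\rho^{-n}\int_{B_\rho}C(x,h)\,dh\to0$ as $\rho\to0$. By Chebyshev's inequality, for each $\eps>0$ we have $C(x,h)<\eps$ for most $h$, as required.

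\noindent\textbf{Step 3.} We check that $b$ is measurable. Given $t\in\R$, let $F$ be a measurable subset of $E=\{b<t\}$ of largest measure. By Step 2, each point of $E\cap A$ is a density point of a measurable subset of $E$, hence of $F$. Thus $F\subset E\subset F^{(1)}\cup(\Omega\setminus A)$, and $E$ is measurable by the density theorem.

Since $\G$ is full, \eqref{eq:tri} implies \eqref{eq:lip}, so $b$ is dominated by Lemma \ref{lem:transl}. The lemma therefore holds for every $\bar x\in A$.
\end{proof}

\section{Characterization of minimally singular functions}\label{sec:char}

It remains to express Definition \ref{def:ms} in terms of dominated functions. This uses only the facts in Section \ref{sub:str}.

\begin{lemma}\label{lem:def}
The function $u$ is minimally singular if and only if every dominated function is a.e.\ constant.
\end{lemma}

\begin{proof}
Let $b$ be dominated, with $Db=fD^su$. Then $\nabla b=0$, which is i). Restricting to $S_u\cup S_b$ and to its complement gives $D^jb=fD^ju$ and $D^cb=fD^cu$. The first identity implies ii). The sets $\{|b^\wedge|<M\}$ and $\{|b|<M\}^{(1)}$ differ in $\Omega$ only inside $S_b\cup\{|b^\wedge|=M\}$, which is $|D^cb|$-null for all but countably many $M$. So the second identity and \eqref{eq:chain} imply iii). Hence, if $u$ is minimally singular, $b$ is constant.

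Conversely, let $b\in GBV(\Omega)$ be nonconstant and satisfy i)--iii). Choose $M$ as in iii), so large that $w=b^M$ is nonconstant. By i), $\nabla w=0$ a.e. By ii), $[w]\le[b]\le[u]$ holds $\Hn$-a.e., and so $\nu_w=\pm\nu_u$ holds $\Hn$-a.e.\ on $S_w$. Thus $D^jw=f_1D^ju$ with $|f_1|\le1$. By iii), $D^cw=f_2D^cu$ with $|f_2|\le1$. Using $f_1$ on $S_u$ and $f_2$ elsewhere, we see that $w$ is a nonconstant dominated function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1 (Sufficiency).} Let $\G$ and $\bar x$ be as in b), and let $b=b^\wedge$ be dominated. Given $x,x'\in R\setminus\{\bar x\}$, join a $\G$-chain from $x$ to $\bar x$ with one from $\bar x$ to $x'$. Since $\bar x\notin S_u$, there is no jump at the junction, and the costs add. Lemma \ref{lem:chain} gives
\[
|b(x)-b(x')|\le\SVD_\G(\bar x,x)+\SVD_\G(\bar x,x').
\]
The right-hand side vanishes for all $x,x'$ in a set of full measure. So $b$ is a.e.\ constant, and $u$ is minimally singular by Lemma \ref{lem:def}.

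\noindent\textbf{Step 2 (Necessity).} Let $u$ be minimally singular. Shrinking $\G$ can only increase $\SVD_\G$, so we may assume that $\G$ consists of Vol'pert lines. Let $\bar x$ and $b$ be as in Lemma \ref{lem:dist}. By Lemma \ref{lem:def}, $b$ is a.e.\ equal to a constant. By approximate continuity at $\bar x$, this constant is $b(\bar x)=0$. Hence $\SVD_\G(\bar x,\cdot)=0$ a.e.
\end{proof}

\section{A counterexample for the original family of lines}\label{sec:ex}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $K\subset[0,1]$ be the Cantor set. Let $g$ be the Cantor function, extended by $0$ to the left and by $1$ to the right. Set
\[
b(s,t)=g(t),\qquad w(s,t)=\int_0^1g(t+\theta s)\,d\theta,\qquad u=b-w .
\]
All three functions are continuous.

\noindent\textbf{Step 1.} For $s\ne0$ we have $w(s,t)=s^{-1}\int_t^{t+s}g$. So $w$ is $C^1$ there, with
\[
\partial_sw=\frac{g(t+s)-w(s,t)}{s},\qquad\partial_tw=\frac{g(t+s)-g(t)}{s}.
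\]
As $w(s,t)$ lies between $g(t)$ and $g(t+s)$, we have $0\le\partial_sw\le\partial_tw$. Moreover $\int_0^1\partial_tw\,dt\le1$. Since $w$ is continuous across $\{s=0\}$, it follows that $w\in W^{1,1}(\Omega)$. The measure $Db$ is singular, so $u\in BV(\Omega)$ and $D^su=Db$. Thus $b$ is dominated and nonconstant, and $u$ is not minimally singular by Lemma \ref{lem:def}.

\noindent\textbf{Step 2.} The function $u$ vanishes on the axis $\{s=0\}$. If $t\notin K$, it vanishes in a neighbourhood of $(0,t)$. Hence $u$ is $C^1$ on the open set $U=\{(s,t)\in\Omega:t\notin K\}$, which has full measure. The axis and the horizontal lines through $U$ belong to $\G_0$. Any two points of $U$ are joined by an injective chain with at most three edges on these lines. Along this chain $u$ is Lipschitz, so its cost is zero. Therefore $\SVD_{\G_0}=0$ on $U\times U$.
\end{proof}

In this example $U\subset\tilde\Omega_u$. The lines used are Vol'pert lines, and $u$ is differentiable at $\mathcal H^1$-a.e.\ point of each of them. So it would not help to restrict $\G_0$ to the lines on which the conclusions of \cite[Proposition 2.4]{P} hold. What excludes the axis from $\G_u$ is \eqref{eq:reg}: on the axis $\sigma$ vanishes, while on every other vertical line $\sigma((s,t),(s,t'))=|g(t)-g(t')|$.

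\end{document}
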